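\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Cousin's lemma with tags at vertices]{Cousin's lemma with tags at vertices\\
{\tiny regularity, dimension, and a problem of Pfeffer}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cousin's lemma states that every positive function $\delta$ on a box in $\R^{m}$
admits a $\delta$-fine tagged partition. One can require either that the boxes of
the partition have bounded aspect ratio, or that every tag is a vertex of its box.
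Pfeffer's problem on \emph{special partitions} asks whether one can require both,
with a bound that does not depend on $\delta$. Buczolich proved in 1991 that this
is possible in the plane. We show that it is impossible in every dimension
$m\geq 3$. For each bound on the aspect ratio, we construct a positive Borel
function for which no finite family of the required kind covers the box, even if
the family may extend beyond it. Thus, the answer to the problem is positive
exactly when $m\leq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The gauge integral of Kurzweil (\cite{Kur}) and Henstock (\cite{Hen}) is defined
by Riemann sums in which the permitted size of a box depends on its \emph{tag},
i.e.\ on the point where the integrand is evaluated. This size is prescribed by an
arbitrary positive function, called a \emph{gauge}. The definition has content
because every gauge admits a sufficiently fine partition, a fact known as
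\emph{Cousin's lemma} (\cite{Cou}). We refer to \cite{Pf2} for an introduction to
the subject; the notions we need are defined in Section~\ref{gauges}.

\smallskip

Two further conditions on partitions are common. The first is that each tag is a
\emph{vertex} of its box, in which case the partition is called \emph{special}.
This can always be arranged by cutting each box along the coordinate hyperplanes
through its tag. The second is \emph{regularity}, i.e.\ a lower bound on the ratio
of the shortest side of a box to its longest side. Conditions of this kind are
used to obtain integrals for which the divergence theorem holds for all
differentiable vector fields (\cite{Maw,JKS,Pf1}); see also \cite{KJ,Ost}.
Regularity can always be arranged too, since the usual proof of Cousin's lemma
divides a cube into cubes.

\smallskip

However, cutting a cube at a tag close to one of its faces produces thin boxes.
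This leads to the following problem, which goes back to Pfeffer (see
\cite{Buc,Pf2}).
\begin{quote}
Given a box $A\subset\R^{m}$, is there $\eta>0$ such that every gauge on $A$
admits a fine special partition of $A$ into boxes of regularity at least $\eta$?
\end{quote}
The answer is trivially positive for $m=1$. Buczolich proved that it is positive
for $m=2$ (\cite{Buc}). To the best of our knowledge, the problem has since
remained open for every $m\geq 3$.

\smallskip

We prove that the answer is \emph{negative for every $m\geq3$}
(Theorem~\ref{main}). Together with Buczolich's theorem, this settles the problem
in all dimensions (Corollary~\ref{class}). The counterexamples are explicit Borel
gauges. They remain counterexamples if the boxes are allowed to extend beyond $A$,
and if tags at the centres of boxes or of their faces are admitted as well
(Corollary~\ref{centres}).

\smallskip

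The proof of Theorem~\ref{main} is elementary and uses no earlier results, but it
borrows two classical ideas. We pass from a face of one box to a face of another,
in ever smaller regions, as in the proof that a cube cannot be dissected into
pairwise unequal smaller cubes (\cite{BSST}). We also use nested plates whose
thickness decreases much faster than their diameter, as in Whitney's construction
of a function that is not constant on a connected set of critical points
(\cite{Whi}).

\section{Preliminaries}
\subsection{Gauges and partitions}\label{gauges}
All distances are taken in the maximum norm $|\cdot|$, and $\lambda$ is Lebesgue
measure on $\R$. A \emph{box} is a product of non-degenerate compact intervals,
and $|R|$ is the length of the longest side of the box $R$. A \emph{gauge} is a
function with values in $(0,\infty)$.

\begin{defi}[Tagged families]
A \emph{tagged family} is a finite set $\cP$ of boxes with pairwise disjoint
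interiors, together with a point $v_{R}\in R$ for each $R\in\cP$. It is
\begin{enumerate}
\item \emph{$\delta$-fine} if $|R|<\delta(v_{R})$ for all $R\in\cP$;
\item \emph{special} if $v_{R}$ is a vertex of $R$ for all $R\in\cP$;
\item \emph{$\eta$-regular} if every side of every $R\in\cP$ has length at least
$\eta|R|$.
\end{enumerate}
It \emph{covers} $A$ if $A\subseteq\bigcup\cP$, and is a \emph{partition} of $A$
if $A=\bigcup\cP$.
\end{defi}

Using Euclidean diameters, or measuring regularity by the volume of $R$ divided by
$|R|^{m}$, would not affect our results. We use the following theorem only for the
positive half of Corollary~\ref{class}.

\begin{thm}[Buczolich, \cite{Buc}]\label{buc}
For every box $A\subset\R^{2}$ there is $\eta>0$ such that every gauge $\delta$ on
$A$ admits a $\delta$-fine, special, $\eta$-regular partition of $A$.
\end{thm}

\subsection{Some facts about boxes}\label{facts}
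From here to the end of Section~\ref{needles}, we work in $\R^{3}$ and fix an
integer $C\geq 2$. The letter $\cP$ denotes a special, $1/C$-regular tagged
family. None of our constructions depend on $\cP$.

\smallskip

A \emph{frame} is a system of coordinates $(x,y,z)$ obtained from the standard one
by permuting the coordinates, changing signs, and translating. In a given frame we
write
\[
R=[x^{-}(R),x^{+}(R)]\times[y^{-}(R),y^{+}(R)]\times[z^{-}(R),z^{+}(R)],
\]
and call the factors the \emph{$x$-, $y$-, and $z$-range} of $R$. We say that $R$
\emph{enters $S$ above $t$} if the interior of $R$ meets $S\cap\{z>t\}$.

\begin{lem}\label{basic}
The following hold in every frame.
\begin{enumerate}
\item[(a)] If $\cP$ covers $p+[0,r]^{3}$ for some $r>0$, then a member of $\cP$
contains $p+[0,r']^{3}$ for some $r'>0$.
\item[(b)] Let $R_{0}\in\cP$ and $t=z^{+}(R_{0})$. If the projection of $S$ to the
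$(x,y)$-plane lies in that of $R_{0}$, then every $R\in\cP$ that enters $S$ above
$t$ has $z^{-}(R)\geq t$.
\item[(c)] If $p\in R\in\cP$, $z^{-}(R)\geq t$, and $z(v_{R})-t<|p-v_{R}|/C$, then
$z(v_{R})=z^{-}(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $r'\leq r$ smaller than every positive number of the form $e-p_{i}$,
where $e$ is an endpoint of the $i$-th range of a member of $\cP$. Any member
containing $p+(r',r',r')$ is as required.

For (b), note that $R\ne R_{0}$, and take a point of $S\cap\{z>t\}$ in the
interior of $R$. If $z^{-}(R)<t$, replacing the last coordinate of this point by
$t$ gives a point of $R_{0}$ in the interior of $R$. Then the interiors of $R$ and
$R_{0}$ meet, which is impossible.

For (c), the only alternative is $z(v_{R})=z^{+}(R)$. The $z$-range of $R$ would
then have length at most $z(v_{R})-t<|R|/C$, contrary to regularity.
\end{proof}

\subsection{Three sets of heights}\label{heights}
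We use the following constants, each defined in terms of the preceding ones:
\begin{gather*}
q=1024C^{2},\qquad K=q^{2},\qquad n=30K(K+1),\qquad N=6(4n+3),\\
\Lambda=18C^{4}N^{2}K,\qquad M=40\Lambda(20C^{2}N+3).
\end{gather*}
All intervals in this subsection are closed on the left and open on the right.

\smallskip

The only interval of \emph{level} $0$ is $[0,1)$. If $I$ has level $k$, let $J(I)$
be its rightmost sub-interval of length $2^{-k-1}\lambda(I)/M$, and divide
$I\setminus J(I)$ into $4q$ equal intervals, which have level $k+1$. The intervals
$J(I)$ are pairwise disjoint, and their union $E$ satisfies $\lambda(E)\leq 1/M$.
We put $T_{0}=[0,1)\setminus E$. Each point of $T_{0}$ lies in exactly one
interval of each level.

\smallskip

Next, divide each $J=J(I)=[\alpha,\beta)$ into the intervals
\[
\big[\beta-2^{-j}\lambda(J),\ \beta-2^{-j-1}\lambda(J)\big),\qquad j=0,1,2,\dots
\]
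Let $\cD_{1}$ consist of all those with $j$ odd, let $\cD_{2}$ consist of all
those with $j$ even, and put $T_{i}=\bigcup\cD_{i}$ for $i=1,2$. Then
$T_{0},T_{1},T_{2}$ partition $[0,1)$. For $D=[c,c+d)\in\cD_{i}$, the interval
$D^{+}=[c,c+3d/2)$ is the union of $D$ and the next interval in the same $J$.
Hence, for fixed $i$, the intervals $D^{+}$ with $D\in\cD_{i}$ are pairwise
disjoint subsets of $[0,1)$.

\section{Special partitions in higher dimensions}
We outline the argument in Section~\ref{plan} and introduce the basic
configurations in Section~\ref{blocks}. The two forms of the inductive step are
proved in Sections~\ref{cells} and~\ref{needles}, and the gauge is assembled in
Section~\ref{gauge}.

\subsection{Introduction: descent along faces}\label{plan}
The gauge is built from a nested system of thin boxes, called \emph{blocks}. A
block is \emph{trapped} by $\cP$ if, roughly speaking, it is cut by a horizontal
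wall which the members of $\cP$ do not cross, and the members above that wall have
to take their tags from the block. We show that every trapped block contains a
smaller trapped block, and that this forces $\cP$ to have arbitrarily small
members. The wall for the smaller block is either the old wall or a face of a
member of $\cP$.

\smallskip

The height of the wall is not known in advance, so all heights must be dealt with.
A block of type $i$ is responsible for the heights in $T_{i}$. For a height in
$T_{0}$, we arrange that a single usable tag lies on the wall, and we make the
gauge small there. This cannot be done at the heights occupied by the smaller
blocks themselves. We deal with those by a second construction, which needs a
large width per unit of height. There is room for it because these heights lie in
the set $E$ of small measure.

\subsection{Blocks, rows, and screens}\label{blocks}
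\begin{defi}[Block]
A \emph{block} $B$ is given by a frame, a \emph{height} $H>0$, a \emph{reach}
$a\geq KH$, and a \emph{type} $i\in\{0,1,2\}$. We also write $B$ for the set
\[
[-2a,2a]\times[0,KH]\times[0,H].
\]
Its faces $y=0$ and $z=H$ are called \emph{marked}. The family $\cP$ is
\emph{tame} on $B$ if $|R|\leq a$ whenever $R\in\cP$ has its tag on a marked face
of $B$.

The block $B$ is \emph{trapped at $t$} if $t/H\in T_{i}$ and every $R\in\cP$ that
enters $B$ above $t$ satisfies:
\begin{enumerate}
\item[(B1)] $z^{-}(R)\geq t$;
\item[(B2)] $v_{R}\in B$;
\item[(B3)] $|R|\leq a$ or $y(v_{R})=y^{-}(R)$.
\end{enumerate}
It is \emph{trapped} if it is trapped at some $t$.
\end{defi}

\begin{lem}\label{small}
Let $B$ be a trapped block of reach $a$. If $\cP$ covers $B$ and is tame on $B$,
then $|R|\leq a$ for some $R\in\cP$.
\end{lem}
\begin{proof}
Let $B$ be trapped at $t$. By Lemma~\ref{basic}(a), some $R\in\cP$ contains
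$(0,0,t)+[0,r]^{3}$ with $r>0$. This box enters $B$ above $t$. If $|R|>a$, then
$v_{R}\in B$ and $y(v_{R})=y^{-}(R)\leq 0$. The tag then lies on a marked face,
contradicting tameness.
\end{proof}

Next, we combine blocks of all three types. We separate them by auxiliary blocks,
one of which becomes trapped if a large box passes over them.

\begin{defi}[Row]
A \emph{row} $U$ is given by a frame, a height $H>0$, and a reach $a\geq 2CKH$. It
consists of $4n+3$ blocks of reach $a$, whose $x$-ranges are $[6ka,6ka+4a]$ for
$0\leq k<4n+3$. For each of these blocks, the first coordinate of its frame is a
translate of $x$. They form four groups of $n$ consecutive \emph{guards}, with one
\emph{main block} between each two successive groups.
\begin{enumerate}
\item The main blocks have height $H$ and types $0$, $1$, and $2$. Their second
and third coordinates are $y-H$ and $z$. Thus they have $y$-range $[H,(K+1)H]$ and
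$z$-range $[0,H]$.
\item The guards have height $H'=H/(10K)$. For each integer $0\leq j<10K(K+1)$ and
each type, each group contains one guard of that type with second and third
coordinates $z-H$ and $(j+1)H'-y$. This guard has $y$-range $[jH',(j+1)H']$ and
$z$-range $[H,11H/10]$.
\end{enumerate}
We also write $U$ for the union of these blocks. The row is \emph{trapped at}
$t\in[0,H)$ if every $R\in\cP$ that enters $U$ above $t$ satisfies:
\begin{enumerate}
\item[(R1)] $z^{-}(R)\geq t$;
\item[(R2)] $v_{R}\in U$ or $|R|\geq 2CNa$;
\item[(R3)] $|R|\leq a$ or $y^{-}(R)>0$.
\end{enumerate}
\end{defi}

Distinct blocks of a row are at distance at least $2a$, and
\[
U\subseteq[0,Na]\times[0,2KH]\times[0,11H/10].
\]
The points of $U$ with $y=0$ lie on marked faces of the guards with $j=0$. Hence,
if $\cP$ is tame on the blocks of $U$, then for all $R\in\cP$,
\begin{equation}\label{floor}
v_{R}\in U\ \text{ and }\ |R|>a\quad\Longrightarrow\quad y(v_{R})>0.
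\end{equation}

\begin{lem}\label{row}
If a row is trapped at some $t$, then one of its blocks is trapped.
\end{lem}
\begin{proof}
By (R3), regularity, and $a/C\geq 2KH$, every $R\in\cP$ that enters $U$ above $t$
satisfies
\begin{equation}\label{tall}
|R|>a\quad\Longrightarrow\quad y^{+}(R)>2KH.
\end{equation}
Let $X$ be the main block whose type $i$ satisfies $t/H\in T_{i}$. Suppose first
that every member of $\cP$ entering $X$ above $t$ has its tag in $X$. Then (B1)
and (B2) hold for $X$. So does (B3), since $y(v_{R})\leq 2KH$ and \eqref{tall}
exclude $y(v_{R})=y^{+}(R)$ when $|R|>a$. Hence $X$ is trapped.

\smallskip

Now suppose that $R_{0}\in\cP$ enters $X$ above $t$ and has its tag outside $X$.
By (R2), we have $|R_{0}|\geq 2a$. Since $0\leq z^{-}(R_{0})<H$, regularity gives
$z^{+}(R_{0})>2H$. Thus the $z$-range of the guards lies in the interior of the
$z$-range of $R_{0}$, and no vertex of $R_{0}$ lies in a guard. By (R2) again,
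either the tag of $R_{0}$ lies in another main block, or the $x$-range of $R_{0}$
has length at least $2Na$. In both cases, this range contains the $x$-ranges of
all guards in one of the two groups next to $X$.

Put $s=y^{-}(R_{0})$. Then $s>0$ by (R3), and $s<(K+1)H$ because $R_{0}$ enters
$X$. Choose $j$ with $jH'<s\leq(j+1)H'$ and put $t'=(j+1)H'-s\in[0,H')$. In the
group just found, let $Y$ be the guard with index $j$ whose type $i'$ satisfies
$t'/H'\in T_{i'}$. We claim that $Y$ is trapped at $t'$.

Let $R\in\cP$ enter $Y$ above $t'$ in the frame of $Y$. Lemma~\ref{basic}(b),
applied to $R_{0}$ in that frame, gives (B1). In the frame of $U$, this says that
$y^{+}(R)\leq s$. Since $Y\subseteq\{z\geq H\}$, the box $R$ also enters $U$ above
$t$. Hence $|R|\leq a$ by \eqref{tall}, which gives (B3). By (R2), its tag is a
point of $U$ within distance $a$ of $Y$, and therefore lies in $Y$. This is (B2).
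\end{proof}

A screen is an array of rows, arranged so that any sufficiently wide face across
it cuts one of them.

\begin{defi}[Screen]
A \emph{screen} $\Sigma$ is given by a frame, numbers $0<\theta\leq h$, and a box
$[0,\ell]\times[0,f]\times[0,\theta]$, where $\ell\geq\theta$ and
$f\geq\Lambda h^{2}/\theta$. We call this box the \emph{hull}, and $h$ the
\emph{clearance}. Put
\[
H=\frac{\theta}{2K},\qquad a=Ch,\qquad \sigma=3CNa,\qquad
\nu=\Big\lceil\frac{2CNa}{H}\Big\rceil+2.
\]
For all integers $i,j\geq0$ with $j\equiv i\pmod{\nu}$, $(i+2)H\leq\ell$, and
$(j+1)\sigma\leq f$, the screen contains the row $U_{ij}$ of height $H$ and reach
$a$ with frame $(y-j\sigma,\ z,\ x-iH)$. We also write $\Sigma$ for the union of
these rows.
\end{defi}

Note that $a\geq C\theta=2CKH$, as required for a row, and that
\[
U_{ij}\subseteq[iH,(i+2)H]\times[j\sigma,j\sigma+Na]\times[0,\theta].
\]
Thus the rows lie in the hull. Distinct rows are at distance at least $2CNa$,
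since both $\sigma-Na$ and $(\nu-2)H$ are at least this large. Moreover,
\begin{equation}\label{period}
(\nu+1)\sigma\leq\frac{3CNa}{H}\cdot 3CNa=\frac{\Lambda h^{2}}{\theta}.
\end{equation}
In particular, $\Sigma$ is a non-empty compact set.

\begin{lem}\label{screen}
Let $\cP$ be tame on the blocks of a screen $\Sigma$, let $R_{0}\in\cP$, and put
$\tau=x^{+}(R_{0})$. Suppose that:
\begin{enumerate}
\item[(S1)] $0\leq\tau\leq\ell-\theta$, the $z$-range of $R_{0}$ contains
$[0,\theta]$, and its $y$-range meets $[0,f]$ in an interval of length at least
$\Lambda h^{2}/\theta$;
\item[(S2)] every $R\in\cP$ with $x^{-}(R)\geq\tau$ whose interior meets $\Sigma$
satisfies $z^{-}(R)\geq\theta-h$ and $v_{R}\in\Sigma$.
\end{enumerate}
Then one of the blocks of $\Sigma$ is trapped.
\end{lem}
\begin{proof}
Put $i=\lfloor\tau/H\rfloor$, so that $(i+2)H\leq\tau+\theta\leq\ell$. By
\eqref{period}, the interval in (S1) contains $\nu$ consecutive intervals
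$[j\sigma,(j+1)\sigma]$. Hence there is a row $U=U_{ij}$ whose projection to the
$(y,z)$-plane lies in that of $R_{0}$. By Lemma~\ref{row}, it suffices to show
that $U$ is trapped at $\tau-iH$.

Let the interior of $R\in\cP$ meet $U\cap\{x>\tau\}$. Lemma~\ref{basic}(b), in the
frame of $U$, gives $x^{-}(R)\geq\tau$, which is (R1). By (S2), the tag $v_{R}$
lies in a row of $\Sigma$, so (R2) follows from the distance between the rows.
Finally, suppose that $|R|>a=Ch$. Then $z^{+}(R)>z^{-}(R)+h\geq\theta$, and so
$z(v_{R})=z^{-}(R)$. Applying \eqref{floor} to the row containing $v_{R}$ gives
$z^{-}(R)>0$, which is (R3).
\end{proof}

We shall place screens inside a block $B$ by specifying, in the frame of $B$, the
hull, the clearance, and a \emph{direction}, which is one of $\pm x,\pm y$. The
first axis of the screen points in this direction, and its third coordinate is a
translate of the coordinate $z$ of $B$. We refer to the condition
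$x^{-}(R)\geq\tau$ in (S2) by saying that $R$ lies \emph{ahead of} $R_{0}$.

\smallskip

In the next two sections, we assign to every block $B$ of reach $a$ a countable
family of blocks, its \emph{children}. We write $B^{*}$ for the set of points of
$B$ that lie in no child, and $G$ for the closure of the union of the children. We
also define a Borel gauge $\delta_{B}$ on $B^{*}$. These will satisfy:
\begin{enumerate}
\item[(C1)] the children are pairwise disjoint subsets of $B$, miss the marked
faces of $B$, and have reach at most $a/2$;
\item[(C2)] $\delta_{B}\leq a$, and $\delta_{B}(v)\leq\dist(v,G)$ for
$v\in B\setminus G$.
\end{enumerate}
We call $\cP$ \emph{adapted} to $B$ if it covers $B$, is tame on every child of
$B$, and satisfies $|R|<\delta_{B}(v_{R})$ whenever $v_{R}\in B^{*}$. If $\cP$ is
adapted to $B$ and $B$ is trapped at $t$, then (B1), (B2), and (C2) give, for all
$R\in\cP$,
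\begin{equation}\label{inG}
R\text{ enters $B$ above $t$ and meets }G\quad\Longrightarrow\quad
z^{-}(R)\geq t\ \text{ and }\ v_{R}\in G.
\end{equation}
When working in a block of height $H$, we multiply all the sets of
Section~\ref{heights} by $H$ and keep their names. Thus $T_{0},T_{1},T_{2}$
partition $[0,H)$, and $\lambda(E)\leq H/M$.

\subsection{Blocks of type zero}\label{cells}
Let $B$ have type $0$, height $H$, and reach $a$. Put
\[
\ell_{k}=q^{2-k}H,\qquad b_{k}=\frac{\ell_{k+1}}{8C}=128C\ell_{k+2}.
\]
An interval $I$ of level $k$ satisfies
$\lambda(I)\leq(4q)^{-k}H=4^{-k}\ell_{k+2}$. We assign to it a \emph{cell} $Q(I)$
of level $k$, which is a horizontal translate of
\[
[0,\ell_{k}]\times[0,4C\ell_{k+1}]\times\overline{I}.
\]
The \emph{local coordinates} of a cell are those in which it takes this form. The
cell of level $0$ is $[0,KH]\times[H,H+4CqH]\times[0,H]\subseteq B$.

\smallskip

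In local coordinates, the $4q$ \emph{sub-cells} of $Q(I)$ are obtained by the
horizontal translations
\[
(2i\ell_{k+1},\ 8Cj\ell_{k+2}),\qquad 0\leq i<q/4,\quad 0\leq j<16.
\]
We match these with the $4q$ intervals of level $k+1$ in $I$ in such a way that
\emph{a larger value of $i$ always receives a lower interval}. The sub-cells lie
over
\begin{equation}\label{band}
[0,\ell_{k}/2-\ell_{k+1}]\times[0,b_{k}].
\end{equation}
Fix $k_{0}$ with $2^{k_{0}}\geq 6\Lambda M$. For $k\geq k_{0}$, write
$J(I)=[c,c+3\theta)$ and place in $Q(I)$ two screens of clearance $h=\lambda(I)$,
with the following hulls and directions:
\begin{align*}
\Sigma_{1}&:\quad[0,\ell_{k}]\times[2b_{k},3b_{k}]\times[c,c+\theta],
&&\text{direction }+x;\\
\Sigma_{2}&:\quad[0,\ell_{k}]\times[4b_{k},4C\ell_{k+1}]\times[c+\theta,c+2\theta],
&&\text{direction }+y.
\end{align*}
These hulls are large enough, because $\theta=2^{-k}h/(6M)$ and hence
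\begin{equation}\label{wide}
\theta\leq h\leq\Lambda h^{2}/\theta=6\Lambda M2^{k}h
\leq 6\Lambda M2^{-k}\ell_{k+2}\leq b_{k}.
\end{equation}
The sub-cells and screens of a cell of level $k$ are at pairwise distance at least
$4C\ell_{k+2}$.

\smallskip

The children of $B$ are the blocks of all these screens. They lie in
$\{y\geq H,\ z<H\}$ and have reach at most $CH\leq a/2$, so (C1) holds. For
$v\in B^{*}$, define
\[
\delta_{B}(v)=
\begin{cases}
\ell_{k_{0}}/2&\text{if }v\in G,\\
\min\{\ell_{k_{0}}/2,\ \dist(v,G)\}&\text{if }v\notin G.
\end{cases}
\]
Since $\ell_{k_{0}}\leq KH\leq a$, condition (C2) holds as well.

\smallskip

For each $k$, the cells of level $k$ and the screens of the cells of level less
than $k$ are finitely many disjoint compact sets whose union contains every child.
Their union therefore contains $G$. Consequently, a point of $G\cap Q(I)$ lies in
a sub-cell or a screen of $Q(I)$, and its $z$-coordinate belongs to the half-open
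interval $I$.

\begin{thm}\label{zero}
If $B$ is a trapped block of type $0$ and $\cP$ is adapted to $B$, then a child of
$B$ is trapped.
\end{thm}
\begin{proof}
Let $B$ be trapped at $t\in T_{0}$. Let $I_{k}$ be the interval of level $k$
containing $t$, and put $Q_{k}=Q(I_{k})$. Note that $t$ lies below $J(I_{k})$. We
first show that
\begin{equation}\label{cone0}
p\in Q_{k},\ v\in G\setminus Q_{k}\quad\Longrightarrow\quad
z(v)\notin I_{k}\ \text{ and }\ z(v)-t<|p-v|/C.
\end{equation}
Let $j<k$ be largest with $v\in Q_{j}$. Then $v$ lies in a screen of $Q_{j}$ or in
a sub-cell other than $Q_{j+1}$. Hence $z(v)\in I_{j}\setminus I_{j+1}$, so that
$z(v)-t\leq\ell_{j+2}$, while $|p-v|\geq 4C\ell_{j+2}$. This proves \eqref{cone0}.
The same estimates with $j=k$ show that, for either screen $\Sigma$ of $Q_{k}$,
\begin{equation}\label{cone1}
p\in\Sigma,\ v\in G\setminus\Sigma\quad\Longrightarrow\quad z(v)-t<|p-v|/C.
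\end{equation}

The cells $Q_{k}$ shrink to a point $p_{*}$ with $z(p_{*})=t$. This point belongs
to $G$, since every cell contains children. It lies in no screen, so
$p_{*}\in B^{*}$. By Lemma~\ref{basic}(a), some $R_{0}\in\cP$ contains
$p_{*}+[0,r]^{3}$ with $r>0$. By \eqref{inG}, we have $z^{-}(R_{0})=t$, and the
tag $v$ of $R_{0}$ lies in $G$. If $v\neq p_{*}$, then $v\notin Q_{k}$ for some
$k$. In that case \eqref{cone0} and Lemma~\ref{basic}(c) give both
$z(v)\notin I_{k}$ and $z(v)=t$, which is absurd. Thus $v=p_{*}$, and
\[
R_{0}=p_{*}+[0,r_{1}]\times[0,r_{2}]\times[0,r_{3}]
\qquad\text{with }|R_{0}|<\ell_{k_{0}}/2.
\]
Choose $k\geq k_{0}$ with $\ell_{k+1}/2\leq|R_{0}|<\ell_{k}/2$, and use the local
coordinates of $Q_{k}$. By regularity, $r_{1},r_{2},r_{3}\geq 4b_{k}$. As $p_{*}$
lies over \eqref{band}, the $x$-range of $R_{0}$ lies in
$[0,\ell_{k}-\ell_{k+1}]$, its $y$-range contains $[b_{k},4b_{k}]$, and its
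$z$-range contains $J(I_{k})$.

If $|R_{0}|>2C\ell_{k+1}$, let $\Sigma$ be the screen $\Sigma_{1}$ of $Q_{k}$.
Otherwise, let $\Sigma$ be $\Sigma_{2}$, and note that then
$4b_{k}\leq y^{+}(R_{0})\leq 3C\ell_{k+1}$. In either case, (S1) follows from
these bounds and \eqref{wide}.

\smallskip

To verify (S2), let $R\in\cP$ lie ahead of $R_{0}$, and let its interior meet
$\Sigma$. By \eqref{inG}, we have $z^{-}(R)\geq t$ and $v_{R}\in G$. The top of
the hull is at most $\lambda(I_{k})$ above $t$, so it only remains to show that
$v_{R}\in\Sigma$. Suppose not. By \eqref{cone1} and Lemma~\ref{basic}(c), we have
$z(v_{R})=z^{-}(R)$. This number is at least $t$ and strictly below the top of the
hull of $\Sigma$. In particular it lies in $I_{k}$, so $v_{R}\in Q_{k}$ by
\eqref{cone0}.

If $\Sigma=\Sigma_{2}$, then $y(v_{R})\geq y^{+}(R_{0})\geq 4b_{k}$. This is
impossible, since $\Sigma_{1}$ and the sub-cells lie in $\{y\leq 3b_{k}\}$. If
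$\Sigma=\Sigma_{1}$, then $v_{R}$ is too low to lie in $\Sigma_{2}$, so it lies in
a sub-cell. Since
\[
x(v_{R})\geq x^{+}(R_{0})>x(p_{*})+2\ell_{k+1},
\]
this sub-cell has a larger index $i$ than $Q_{k+1}$. Its interval therefore lies
below $I_{k+1}$, so $z(v_{R})<t$, again a contradiction. Thus (S2) holds, and
Lemma~\ref{screen} applies.
\end{proof}

\subsection{Blocks of type one and two}\label{needles}
Let $B$ have type $i\in\{1,2\}$, height $H$, and reach $a$. Define the increasing
function
\[
g(z)=H+2Cz+M\lambda(E\cap[0,z]),\qquad 0\leq z\leq H.
\]
Since $\lambda(E)\leq H/M$, we have $H\leq g\leq(2C+2)H<KH$. For
$D=[c,c+d)\in\cD_{i}$, put
\[
b=40\Lambda d,\qquad a_{1}=4Cb,\qquad L=Na_{1}.
\]
By the choice of $M$, and because $D\subseteq E$,
\begin{equation}\label{room}
5CL+3b=Md\leq\min\{H,\ g(c+d)-g(c)\}.
\end{equation}
In particular, $L\leq a/10$. The \emph{local coordinates} of $D$ are obtained by
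moving the origin of the $y$-axis to $g(c+d)-2b$.

\smallskip

The \emph{needle} $\cN_{D}$ is the union of four \emph{pieces}. The first is the
row $U$ of height $d$ and reach $a_{1}$ whose frame, in local coordinates, is
$(x,y,z-c)$. As $b\geq 2Kd$, this is a legitimate row, and
\[
U\subseteq[0,L]\times[0,b]\times[c,c+11d/10].
\]
The other three pieces are screens with $\theta=d/10$ and clearance $h=2d$, so
that $\Lambda h^{2}/\theta=b$. With $W=[c+12d/10,\ c+13d/10]$, their hulls and
directions are:
\begin{align*}
\Sigma_{+}&:\quad[2L,2a]\times[-2b,-b]\times W,&&\text{direction }+x;\\
\Sigma_{-}&:\quad[-2a,-2L]\times[-2b,-b]\times W,&&\text{direction }-x;\\
\Sigma_{0}&:\quad[-3L/2,3L/2]\times[-5CL,-3b]\times W,&&\text{direction }-y.
\end{align*}
The four pieces are compact and at pairwise distance at least $b$. By
\eqref{room}, in the frame of $B$ we have
\begin{equation}\label{where}
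\cN_{D}\subseteq[-2a,2a]\times[g(c)+b,\ g(c+d)-b]\times D^{+}.
\end{equation}

The children of $B$ are the blocks of all the needles $\cN_{D}$ with
$D\in\cD_{i}$. Their reaches are $a_{1}$ or $2Cd$, both at most $L$. Since the
intervals $D^{+}$ are disjoint, (C1) follows from \eqref{where}. For $v\in B^{*}$,
let $\delta_{B}(v)$ be the least of the following positive numbers:
\begin{enumerate}
\item the reach $a$;
\item $\dist(v,G)$, provided that $v\notin G$;
\item $\dist(v,\cN_{D})$, provided that $z(v)\in D^{+}$ for some (necessarily
unique) $D\in\cD_{i}$.
\end{enumerate}
This is a Borel gauge satisfying (C2).

\begin{thm}\label{onetwo}
If $B$ is a trapped block of type $1$ or $2$ and $\cP$ is adapted to $B$, then a
child of $B$ is trapped.
\end{thm}
\begin{proof}
Let $B$ be trapped at $t\in D=[c,c+d)\in\cD_{i}$, and let $\Pi$ be a piece of
$\cN_{D}$. We first show that
\begin{equation}\label{cone2}
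p\in\Pi,\ v\in G\setminus\Pi\quad\Longrightarrow\quad z(v)-t\leq|p-v|/(2C).
\end{equation}
As $\Pi$ is closed, we may assume by continuity that $v$ lies in a piece other
than $\Pi$ of some needle $\cN_{D'}$, where $D'=[c',c'+d')$. If $D'=D$, then
$z(v)-t\leq 2d$ and $|p-v|\geq b\geq 4Cd$. If $c'<c$, then $z(v)<c\leq t$. If
$c'>c$, then \eqref{where} gives
\begin{align*}
y(v)-y(p)&\geq g(c')-g(c+d)+40\Lambda(d+d')\\
&\geq 2C(c'-c-d)+4C(d+d')\ \geq\ 2C(z(v)-t).
\end{align*}
This proves \eqref{cone2}. It has the following consequence.
\begin{enumerate}
\item[($*$)] If $R\in\cP$ enters $\Pi$ above $t$, then $z^{-}(R)\geq t$ and
$v_{R}\in\cN_{D}$. If moreover $v_{R}\notin\Pi$, then $z(v_{R})=z^{-}(R)$.
\end{enumerate}
Indeed, \eqref{inG} gives $z^{-}(R)\geq t$ and $v_{R}\in G$. Suppose that
$v_{R}\notin\Pi$. By \eqref{cone2} and Lemma~\ref{basic}(c), we have
$z(v_{R})=z^{-}(R)$, and this number lies in $[t,c+13d/10]\subseteq D^{+}$. If
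$v_{R}\in B^{*}$, then $|R|<\dist(v_{R},\cN_{D})$, although $R$ meets $\cN_{D}$.
So $v_{R}$ lies in a needle, and this needle is $\cN_{D}$ by \eqref{where}.

\smallskip

From now on we use the local coordinates of $D$. If $R\in\cP$ enters the row $U$
above $t$, then $z^{-}(R)$ lies below $W$, so $v_{R}\in U$ by ($*$). Suppose that
every such $R$ satisfies $|R|\leq a_{1}$ or $y(v_{R})=y^{-}(R)$. Then (R1) and
(R2) hold for $U$, and (R3) follows from \eqref{floor}. Thus $U$ is trapped at
$t-c$, and Lemma~\ref{row} finishes the proof.

\smallskip

Otherwise, some $R_{0}\in\cP$ enters $U$ above $t$, has its tag $v$ in $U$, and
satisfies $|R_{0}|>a_{1}$ and $y(v)=y^{+}(R_{0})$. Condition (B3) for $B$ gives
$|R_{0}|\leq a$. All sides of $R_{0}$ are longer than $a_{1}/C=4b$. Hence the
$z$-range of $R_{0}$ contains $W$, and
\[
0\leq y^{+}(R_{0})\leq b,\qquad y^{-}(R_{0})<-3b.
\]
The $x$-range of $R_{0}$ meets $[0,L]$ and lies in $[-a,L+a]$. We choose a screen
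$\Sigma$ as follows.
\begin{enumerate}
\item If $x^{+}(R_{0})\geq 2L$, take $\Sigma=\Sigma_{+}$. Then (S1) holds, since
$L+a\leq 2a-\theta$ and the $y$-range of $R_{0}$ contains $[-2b,-b]$. The other
pieces of $\cN_{D}$ lie in $\{x\leq 3L/2\}$.
\item Otherwise, if $x^{-}(R_{0})\leq-2L$, take $\Sigma=\Sigma_{-}$. Then (S1)
holds in the same way, and the other pieces lie in $\{x\geq-3L/2\}$.
\item In the remaining case, take $\Sigma=\Sigma_{0}$. The $x$-range of $R_{0}$
lies in $[-2L,2L]$, so $|R_{0}|\leq 4CL$ and $-4CL\leq y^{-}(R_{0})<-3b$. This
$x$-range meets $[-3L/2,3L/2]$ in an interval of length at least
$\min\{4b,L/2\}\geq b$. Hence (S1) holds. The other pieces lie in $\{y\geq-2b\}$.
\end{enumerate}
In each case, a box ahead of $R_{0}$ misses all pieces of $\cN_{D}$ other than
$\Sigma$. If such a box $R\in\cP$ has an interior point in $\Sigma$, then ($*$)
gives $v_{R}\in\Sigma$ and $z^{-}(R)\geq t\geq\max W-h$. Thus (S2) holds, and
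Lemma~\ref{screen} applies.
\end{proof}

\subsection{The gauge}\label{gauge}
It remains to combine the gauges $\delta_{B}$ and to force a first block to be
trapped.

\begin{thm}\label{main}
Let $m\geq 3$, let $A\subset\R^{m}$ be a box, and let $\eta>0$. There is a Borel
gauge $\delta$ on $\R^{m}$ such that no $\delta$-fine, special, $\eta$-regular
tagged family covers $A$. In particular, no such family is a partition of $A$.
\end{thm}
\begin{proof}
Every box contains a cube, so after translating and scaling it suffices to treat
$A=[0,1]^{m}$. Fix an integer $C\geq 2$ with $1/C\leq\eta$, and assume first that
$m=3$.

\smallskip

Put $\kappa=1/(20CK)$ and $r_{j}=(1+\kappa)^{-j}$. For $j\geq1$, put
\[
H_{j}=r_{j-1}-r_{j}=\kappa r_{j},\qquad a_{j}=KH_{j}=\frac{r_{j}}{20C}.
\]
Let $Y_{j}=[0,a_{j}]$ for even $j$, and $Y_{j}=[2a_{j},3a_{j}]$ for odd $j$. For
$i\in\{0,1,2\}$, let $B_{j,i}$ be the block of type $i$, height $H_{j}$, and reach
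$a_{j}$ whose frame is a translate of the standard one and which occupies
\[
[5ia_{j},(5i+4)a_{j}]\times Y_{j}\times[r_{j},r_{j-1}]\subseteq[0,1]^{3}.
\]
We call these blocks \emph{roots}. They are pairwise disjoint, as
$a_{j}/a_{j+1}<2$, and they accumulate only at the origin. Thus the union $Z$ of
the roots and $\{0\}$ is compact. For a root $B$ of reach $a$, the number
$\gamma_{B}=\min\{a,\dist(B,Z\setminus B)\}$ is positive.

Let $\mathcal{B}$ be the countable family consisting of the roots, their children,
the children of these, and so on. By (C1), the members of $\mathcal{B}$ containing
a given point form a chain, and the sets $X^{*}$ with $X\in\mathcal{B}$ are
pairwise disjoint. Define $\delta(0)=1$, and $\delta(v)=\dist(v,Z)$ for
$v\notin Z$. For $v$ in a root $B$, define
\[
\delta(v)=
\begin{cases}
\min\{\gamma_{B},\delta_{X}(v)\}&\text{if $v\in X^{*}$ for some $X\in\mathcal{B}$},\\
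\gamma_{B}&\text{otherwise}.
\end{cases}
\]
This function is positive. It is Borel, being given by Borel functions on
countably many Borel sets. Note that $\delta(v)\leq|v|$ for all $v\neq0$.

\smallskip

Suppose that $\cP$ is a $\delta$-fine, special, $1/C$-regular family covering
$[0,1]^{3}$. By (C1) and (C2), it is tame on every member of $\mathcal{B}$. Hence
it is adapted to every member of $\mathcal{B}$.

By Lemma~\ref{basic}(a), some $R_{0}\in\cP$ contains $[0,r]^{3}$ with $r>0$. Its
tag $v$ satisfies $|v|\leq|R_{0}|<\delta(v)$, so $v=0$. Thus
$R_{0}=[0,s_{1}]\times[0,s_{2}]\times[0,t]$ with $0<t<1$. Choose $j$ with
$r_{j}\leq t<r_{j-1}$, and choose $i$ with $(t-r_{j})/H_{j}\in T_{i}$, where
$T_{i}\subseteq[0,1)$ is as in Section~\ref{heights}. Put $B=B_{j,i}$. Since
$s_{1},s_{2}\geq r_{j}/C=20a_{j}$, the horizontal projection of $B$ lies in that
of $R_{0}$.

Let $R\in\cP$ enter $B$ above $t$. Then $z^{-}(R)\geq t>0$ by
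Lemma~\ref{basic}(b), so $v_{R}\neq0$. Every non-zero point $v\notin B$ satisfies
$\delta(v)\leq\dist(v,B)$. Hence $v_{R}\in B$ and $|R|<\gamma_{B}\leq a_{j}$. This
shows that $B$ is trapped, at $t-r_{j}$ in its own frame.

By Theorems~\ref{zero} and~\ref{onetwo}, there is now an infinite sequence of
trapped blocks in $\mathcal{B}$, each a child of the previous one. Their reaches
tend to $0$ by (C1). By Lemma~\ref{small}, the family $\cP$ has arbitrarily small
members. This is impossible, as $\cP$ is finite, and the case $m=3$ is proved.

\smallskip

For $m>3$, use the gauge $(v,w)\mapsto\delta(v)$ on $\R^{3}\times\R^{m-3}$.
Suppose that a fine, special, $\eta$-regular family covers $[0,1]^{m}$. Choose
$w\in[0,1]^{m-3}$ so that no coordinate of $w$ is an endpoint of a range of a
member of the family. Project the members that meet $\R^{3}\times\{w\}$, and their
tags, to $\R^{3}$. The projections have disjoint interiors by the choice of $w$.
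They form a $\delta$-fine, special, $\eta$-regular family covering $[0,1]^{3}$,
which we have just excluded.
\end{proof}

The theorem has two corollaries. The first is the answer to Pfeffer's problem.

\begin{cor}\label{class}
For a box $A\subset\R^{m}$, the following are equivalent.
\begin{enumerate}
\item There is $\eta>0$ such that every gauge $\delta$ on $A$ admits a
$\delta$-fine, special, $\eta$-regular partition of $A$.
\item There is such an $\eta$ for all Borel gauges on $A$.
\item $m\leq 2$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{main}. For $m=1$,
item (1) follows from Cousin's lemma by cutting each interval at its tag. For
$m=2$, it is Theorem~\ref{buc}.
\end{proof}

For $\eta>0$, say that the tag $v_{R}$ is \emph{$\eta$-placed} if its distance to
each of the $2m$ hyperplanes bounding $R$ is either $0$ or at least $\eta|R|$. For
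instance, the centre of a cube, or of any of its faces of any dimension, is
$1/2$-placed.

\begin{cor}\label{centres}
For $m$, $A$, $\eta$, and $\delta$ as in Theorem~\ref{main}, no $\delta$-fine
tagged family with $\eta$-placed tags covers $A$.
\end{cor}
\begin{proof}
Cut each $R$ along the coordinate hyperplanes through $v_{R}$. The resulting boxes
have $v_{R}$ as a vertex, and their sides have lengths in $[\eta|R|,|R|]$. They
form a $\delta$-fine, special, $\eta$-regular family with the same union.
\end{proof}

\begin{rem}
Suppose that one defines an integral over $A\subset\R^{m}$ in the usual way, using
only special $\eta$-regular partitions. Here $\eta$ may depend on the error
tolerance, provided it is chosen before the gauge. For $m\geq3$, this definition
is vacuous: by Theorem~\ref{main}, every real number would be an integral of every
function.
\end{rem}

\section{Conclusion}
Regularity and tagging at vertices are each compatible with Cousin's lemma in all
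dimensions, but they are compatible with it together only in dimensions one and
two. The third dimension is used in the screens. One direction confines the tags,
a second records the position of a face, and a third provides the room to keep the
rows for different positions apart.

\smallskip

We leave two questions open. First, our gauges are constant on the points of a
root that lie in infinitely many blocks, and take much smaller values at some
limits of such points. We do not know whether there is an upper semi-continuous
counterexample in $\R^{3}$. Secondly, one may require each tag to lie on a
$k$-dimensional face of its box. Regular partitions of this kind exist for $k=m$
by Cousin's lemma, and Corollary~\ref{class} decides the case $k=0$. Our argument
does not decide the cases $0<k<m$ for $m\geq3$.

\end{document}
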